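\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\td}{\operatorname{td}}
\let\le\leqslant
\let\ge\geqslant

\title{Treedepth plus minimum degree vs circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briański, Joret, Majewski, Micek, Seweryn, and Sharma (2023) proved that every
$2$-connected graph $G$ has a cycle of length at least its treedepth $\td(G)$.
We prove that, unless $G$ is Hamiltonian, it has a cycle of length at least
$\td(G)+\delta(G)-1$, where $\delta(G)$ is the minimum degree. This also
strengthens the bound $2\delta(G)$ of Dirac (1952), and equality is attained
for all possible values of the two parameters.
\end{abstract}

\maketitle

\section{Introduction}

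Write $c(G)$ for the \emph{circumference} of a $2$-connected graph $G$, the
maximum length of its cycles, and $\delta(G)$ for its minimum degree. Our
starting point is a pair of lower bounds on $c(G)$.

\begin{theorem}[Dirac~\cite{D}]\label{thm:dirac}
Every $2$-connected $n$-vertex graph $G$ satisfies $c(G)\ge\min\{n,2\delta(G)\}$.
\end{theorem}

\begin{theorem}[Briański et al.~\cite{BJMMSS}]\label{thm:old}
Every $2$-connected graph $G$ satisfies $c(G)\ge\td(G)$.
\end{theorem}

Here $\td(G)$ is the \emph{treedepth} of $G$. It is the least $d$ for which
some rooted forest on $V(G)$, with at most $d$ vertices on each root-to-leaf
path, makes the ends of every edge of $G$ comparable. Such forests are called
\emph{elimination forests}. We show that the contributions of treedepth and
minimum degree add up.

\begin{theorem}\label{thm:main}
Every $2$-connected $n$-vertex graph $G$ satisfies
\[ c(G)\ge\min\{n,\ \td(G)+\delta(G)-1\}. \]
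\end{theorem}

As $\delta(G)+1\le\td(G)\le n$, this contains Theorems~\ref{thm:dirac}
and~\ref{thm:old}. It improves Theorem~\ref{thm:old} strictly for every
non-complete graph, so equality holds there only for complete graphs.
Theorem~\ref{thm:main} is tight whenever $d>\delta\ge2$ and $n\ge d+\delta$:
take $K_d$ and add $n-d$ vertices, all adjacent to the same $\delta$ vertices of
the clique. This graph is $\delta$-connected, with minimum degree $\delta$,
treedepth $d$, and circumference $d+\delta-1$. In~\cite{BJMMSS}, a cycle of
length at least $\td(G)$ is found through any given edge. In that form no gain
is possible: in the join of an edge $e$ with three copies of $K_{\delta-1}$, the
longest cycles through $e$ have length $\delta+1$, which is the treedepth.

The closest earlier results that we know of involve the clique number
$\omega(G)\le\td(G)$. Yuan~\cite{Y} proved that $2$-connected graphs satisfy
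$c(G)\ge\min\{n,\omega(G)+\delta(G)\}$, except for two families with
$c(G)=\omega(G)+\delta(G)-1$, one of which is the example above. Chen and
Tang~\cite{CT} described the non-Hamiltonian graphs with
$c(G)=\omega(G)+\delta(G)$. We do not recover these classifications, but
Theorem~\ref{thm:main} extends the underlying inequality from clique number to
treedepth, which may be arbitrarily larger. Theorem~\ref{thm:old} has also been
used recently to find long cycles in tough graphs~\cite{SV,S}.

Our proof studies a cycle $C$ maximizing $|C|+\td(G-C)$, which need not be a
longest cycle. It relies on a path lemma from~\cite{BJMMSS} and on the
classical rerouting argument of Chvátal and Erdős~\cite{CE}. Growing segments
of $C$ while watching a parameter of the remaining graph is an idea that
Kouider~\cite{K} used for the independence number. Our choice of where the
segments start resembles the strong attachments of Fan~\cite{F}.

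Two consequences are worth recording. First, a $2$-connected $n$-vertex graph
with $\td(G)+\delta(G)>n$ is Hamiltonian. Second, since treewidth is smaller
than treedepth, a non-Hamiltonian $2$-connected graph has treewidth at most
$c(G)-\delta(G)$. For these graphs this sharpens the bound $c(G)-1$ of
Birmelé~\cite{B}.

\section{Preliminaries}

Graphs are finite and simple. We identify a vertex set with the subgraph it
induces, write $U+v$ for $U\cup\{v\}$, and let $|F|$ count vertices. A
\emph{neighbor} of a set $U$ is a vertex outside $U$ adjacent to a vertex of
$U$. Treedepth is monotone, equals the maximum over components, and satisfies
$\td(F)\le|X|+\td(F-X)$. Also, $\td(F)=|F|$ only if $F$ is complete. We need
two more facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If each component of $F-K$ has at most one neighbor in $K$,
then $\td(F)\le\td(K)+\td(F-K)$.
\item\label{T2} A nonempty graph $F$ has a vertex of degree less than $\td(F)$.
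If $|F|\ge2$, it can be chosen distinct from any given vertex.
\end{enumerate}
For~\ref{T1}, hang each component below its neighbor. For~\ref{T2}, take a leaf
of an optimal elimination forest, or any vertex if there is only one leaf.

Let $H$ be a connected graph. A \emph{leaf block} is a block $B$ containing
exactly one cutvertex $z_B$ of $H$, and we put $B^\circ=B-z_B$. A nonempty set
$K\subseteq V(H)$ is \emph{convex} if it contains every path of $H$ with both
ends in $K$. Each component of $H-K$ then has exactly one neighbor in $K$, to
which its vertices are said to \emph{project}. Vertices of $K$ project to
themselves. Blocks are convex, and so is the union $\langle U\rangle$ of all
paths, trivial ones included, with both ends in a nonempty set $U$.

The next lemma is the displayed inequality in the proof
of~\cite[Lemma~4]{BJMMSS}. It is stated in this form in~\cite[Lemma~3.1]{SV}.

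\begin{lemma}[\cite{BJMMSS}]\label{lem:path}
Any two vertices $a\ne b$ of a $2$-connected graph $F$ are joined by a path
with at least $\td(F-\{a,b\})$ inner vertices.
\end{lemma}

\begin{lemma}\label{lem:hull}
Let $H$ be connected, $v\in V(H)$, $\emptyset\ne U\subseteq V(H)$, and
$K=\langle U+v\rangle$. Some path from $v$ to a vertex of $U$ has at least
$\td(K-v)+1\ge\td(K)$ vertices. In particular, distinct vertices $v,v'$ of a
block $B$ are joined by a path with at least $\td(B-v)+1\ge\td(B)$ vertices.
\end{lemma}
\begin{proof}
We may assume $|K|\ge2$. Adding to $K$ a vertex $b$ adjacent to all of $U+v$
gives a $2$-connected graph. Apply Lemma~\ref{lem:path} to $v$ and $b$, and
delete $b$.
\end{proof}

\section{The Proof}

Throughout, $c=c(G)$ and $\delta=\delta(G)$. For non-Hamiltonian $G$, we have
to show that
\begin{equation}\label{eq:goal}
\td(G)\le c-\delta+1.
\end{equation}
We first deal with small vertex cuts, for which we need to gain one vertex in
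Lemma~\ref{lem:path}. A \emph{$Z$-path} has two distinct ends in $Z$ and no
other vertex in $Z$.

\begin{lemma}\label{lem:gain}
Let $F$ be a graph and $Z\subseteq V(F)$. Suppose that $A=F-Z$ is connected and
not complete, and that every nonempty proper subset of $A$ has at least three
neighbors in $F$. Then some $Z$-path has more than $\td(A)$ inner vertices.
\end{lemma}
\begin{proof}
Suppose not. If $A$ has a cutvertex $z$, take a component $R$ of $A-z$ with
$\td(R)\ge\td(A)-1$, and let $U$ be the set of its vertices adjacent to $Z$.
Then $\langle U+z\rangle=R+z$, as a component of the difference would have only
one neighbor. Lemma~\ref{lem:hull} gives a path from $U$ to $z$ on at least
$\td(A)$ vertices. Any other component of $A-z$ has two neighbors in $Z$, so
this path extends to the required $Z$-path. Hence $A$ is $2$-connected.

Choose disjoint paths $P,P'$ that start in $Z$, otherwise lie in $A$, and end
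at $u,y\in A$ respectively, such that $W=A-(P\cup P')$ is nonempty and $W+u+y$
is $2$-connected once the edge $uy$ is added. Two disjoint edges between $Z$
and $A$ qualify, and they exist since $A-a$ has two neighbors in $Z$ for all
$a\in A$. Subject to this, minimize $|W|$, and put $p=|A|-|W|$. By
Lemma~\ref{lem:path}, some $Z$-path has at least $p+\td(W)\ge\td(A)$ inner
vertices. Thus $\td(A)=p+\td(W)$, which forces
\begin{equation}\label{eq:tight}
\td(W\cup S)=\td(W)+|S|\qquad\text{for all }S\subseteq A-W.
\end{equation}
As $A$ is not complete, $|W|\ge2$. By minimality, $y$ has at least two
neighbors in $W$, since otherwise we could extend $P'$ by one vertex. Likewise
$W+y$ is not $2$-connected, since otherwise we could extend $P$.

To a set $\Lambda\subseteq W$ with a neighbor outside $W+u+y$ we associate a
neighbor $x$ and a set $S$. If $\Lambda$ has a neighbor on $P-u$ or on $P'-y$,
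fix such a path, let $x$ be the last neighbor on it, and let $S$ consist of the
vertices strictly between $x$ and $u$ or $y$, respectively. Otherwise take a
neighbor $x\in Z-(P\cup P')$, regard it as the first vertex of $P$, and let
$S=(P\cap A)-u$. In both cases $S$ has no neighbor in $\Lambda$, while
by~\eqref{eq:tight} each vertex of $S$ has a neighbor in $W$.

Suppose that $W$ is disconnected, and let $\Lambda$ be a component of least
treedepth. By symmetry, say $x$ is on $P$. The graph $((W-\Lambda)\cup S)+u+y$
with the edge $uy$ is $2$-connected. So it has a $u$--$y$ path with at least
$\td((W-\Lambda)\cup S)=\td(W\cup S)=\td(W)+|S|$ inner vertices. Follow $P$ to
$x$, cross $\Lambda$ to $u$, take this path, and return along $P'$. This
$Z$-path has more than $p+\td(W)$ inner vertices, a contradiction.

So $W$ is connected, and $y$ lies in a unique block $D$ of $W+y$, which is
$2$-connected. Let $\Lambda=W-D\ne\emptyset$ and $g=\td(\Lambda)$. A component
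$L$ of $\Lambda$ has exactly two neighbors in $W+u+y$, namely $u$ and some
$z_L\in D-y$. By Lemma~\ref{lem:path} they are joined through $L$ by a path
with at least $\td(L)$ inner vertices. If $\td(L)=g$, then going from $y$
through $D$ to $z_L$ and through $L$ to $u$ shows that
\[ \td(W)\ge\td(D-y-z_L)+1+g\ge\td(D-y)+g. \]
This has two consequences by~\ref{T1}. First, the components $L$ of treedepth
$g$ do not all have the same $z_L$, since otherwise
$\td(W-z_L)\le\td(D-y-z_L)+g-1$. Second, each $v\in S$ has two neighbors in
$D-y$, since otherwise $\td(W+v)\le\td(D-y)+g$, against~\eqref{eq:tight}.
Hence $D'=D\cup S$ is $2$-connected.

Take components $L,L'$ of $\Lambda$ such that $x$ is adjacent to $L$,
$\td(L')=g$, and $z_L\ne z_{L'}$. We cross $D'$ using Lemma~\ref{lem:hull}. If
$x$ is on $P$, the route $P,x,L,u,L',z_{L'},D',y,P'$ gives a $Z$-path with at
least
\[ p-|S|+1+g+\td(D'-y)\ge p-|S|+1+\td(W\cup S) \]
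inner vertices. If $x$ is on $P'$, the route $P',x,L,z_L,D',z_{L'},L',u,P$
gives at least
\[ p-|S|+\td(D')+g\ge p-|S|+\td((W\cup S)+y). \]
By~\eqref{eq:tight}, both right-hand sides equal $\td(A)+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cuts}
Let $G$ be non-Hamiltonian with connectivity $\kappa$. If $\kappa=2$, or if
$\kappa=3$ and $\delta\ge4$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Choose a vertex cut $Z$ of size $\kappa$ and a component $B$ of $G-Z$ with
$\td(B)\le\td(G-Z-B)$, so that $|B|$ is minimum. Let $A$ be a component of
$G-Z-B$ of largest treedepth. Then $\td(G)\le\td(A)+\kappa$, and
$\td(B)\ge\delta-\kappa+1$ by~\ref{T2}. For distinct $x,y\in Z$, the graph
$A+x+y$ with the edge $xy$ is $2$-connected, so some $x$--$y$ path through $A$
has at least $\td(A)$ inner vertices. The same holds for $B$. If $\kappa=2$, we
get $c\ge\td(A)+\td(B)+2$, as required.

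Now let $Z=\{x,y,z\}$. We need a cycle of length at least $\td(A)+\delta+2$, so
an $x$--$y$ path on at least $\delta+2$ vertices in $B\cup Z$ suffices. By
minimality, every nonempty proper subset of $B$ has at least four neighbors.
Since $|B|\ge2$, each vertex of $Z$ therefore has at least two neighbors in $B$.

Suppose that $B$ is not complete. If $\td(B)\ge\delta-1$, apply
Lemma~\ref{lem:gain} to the graph $B+x+y$ and the set $\{x,y\}$. If $z$ has at
least three neighbors in $B$, apply it to $B\cup Z$ and $\{x,y\}$, noting that
$\td(B+z)\ge\delta-1$ by~\ref{T2}. Otherwise $\td(B)=\delta-2$, and $z$ has
exactly two neighbors $b,b'$ in $B$. An optimal elimination tree of $B$ has at
least two leaves. A vertex lying on just one root-to-leaf path has at most
$\delta-3$ neighbors in $B$, so it has exactly that many and is adjacent to all
of $Z$. Hence $b,b'$ are the only leaves, all other vertices are ancestors of
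both, and $|B|=\delta-1$. By their degrees, those other vertices are adjacent
to $x$, $y$, and the rest of $B$. The route $x,B-\{b,b'\},b,z,b',y$ gives the
path we need.

Suppose that $B$ is complete. Then any two vertices of $Z$, say $x$ and $y$,
are joined by a Hamiltonian path of $B\cup Z$. This is clear if $|B|=2$.
Otherwise take neighbors $b,b'\in B$ of $z$. One of $x,y$, say $x$, has a
neighbor $b_1\in B-\{b,b'\}$, and $y$ has a neighbor $b_2\in B-b_1$. Now insert
$z$ into a Hamiltonian $b_1$--$b_2$ path of $B$ that uses $bb'$. We may
therefore assume $|B|=\delta-2$, so that all edges between $B$ and $Z$ are
present. If $A$ is not complete, Lemma~\ref{lem:gain} applied to $A\cup Z$
supplies the one missing vertex. If $A$ is complete, then $G-Z$ has a third
component $A'$, as $G$ is not Hamiltonian, and the route $x,A,y,A',z,B,x$ gives
a long enough cycle.
\end{proof}

We next explain how a cycle yields an elimination forest. Let $C$ be an
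oriented cycle in a graph $G$, and put $\Phi(C)=|C|+\td(G-C)$. Let $H$ be a
component of $G-C$. Its neighbors are called \emph{attachments}. They form a
set $N$, and we assume $|N|\ge2$. For $x\in N$, let $x^*$ be the next
attachment along $C$. The vertices strictly between $x$ and $x^*$ form the
\emph{gap} of $x$. For $S\subseteq C-N$, put
\[ \tau(S)=\td((G-C-H)\cup S). \]

A \emph{detour} $(x,y,T,T')$ consists of distinct attachments $x,y$ and
possibly empty prefixes $T,T'$ of their respective gaps, such that either
\begin{enumerate}[label=(D\arabic*)]
\item $y=x^*$, $T$ is the whole gap, and $T'=\emptyset$; or
\item\label{D2} both prefixes are proper, and the vertices $v,v'$ following
them in their gaps are joined by a path whose inner vertices, if any, lie in
$G-C-H$.
\end{enumerate}
A detour and a path $Q$ in $H$ from a neighbor of $x$ to a neighbor of $y$ give
a new cycle $C'$. In the first case $Q$ replaces $T$. In the second, go from
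$x$ along $Q$ to $y$, backwards to $v$, across to $v'$, and forwards to $x$.
Each inner vertex of the $v$--$v'$ path adds one to the length, and lowers the
treedepth of the remaining graph by at most one. So, with $q=|T|+|T'|$,
\begin{equation}\label{eq:detour}
\begin{aligned}
|C'|&\ge|C|+|Q|-q,\\
\Phi(C')&\ge|C|+|Q|-q+\max\{\tau(T),\td(H-Q)\}.
\end{aligned}
\end{equation}

For an integer $m\ge\max\{1,\tau(\emptyset)\}$, let
$w_m(T)=|T|-\max\{0,\tau(T)-m\}$. This is nonnegative and does not decrease as
$T$ grows. A function $s\colon N\to\{0,1,2,\dots\}$ is \emph{$m$-admissible} if
the gap $T$ of each $x$ has $w_m(T)\ge s(x)$, and no detour of type~\ref{D2}
has both $w_m(T)<s(x)$ and $|T'|<s(y)$. The \emph{total} of $s$ is
$s(N)=\sum_x s(x)$.

\begin{lemma}\label{lem:forest}
If $s\ne0$ is $m$-admissible, there is a set $X$ with $N\subseteq X\subseteq C$,
\[ |X|\le|C|-s(N),\qquad |X|+\td(G-X-H)\le|C|-s(N)+m. \]
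If $s(x)=1$ and the first vertex of the gap of $x$ has no neighbor outside $C$,
then it is an isolated vertex of $G-X$. Moreover,
\[ \td(G)\le\max\{|C|-s(N)+m,\ |N|+\td(H)\}, \]
and the second term can be omitted if $m\ge\td(H)$.
\end{lemma}
\begin{proof}
For $y$ in the support of $s$, let $S_y$ consist of the first $s(y)$ vertices
of its gap. Choose $y_0$ maximizing $\tau(S_{y_0})$, and enlarge $S_{y_0}$ to
the shortest prefix with $w_m(S_{y_0})\ge s(y_0)$. Put $S=\bigcup_y S_y$ and
$X=C-S$. By admissibility, no component of $G-X-H$ meets two of the sets $S_y$.
Thus $\td(G-X-H)=\tau(S_{y_0})\le m+|S_{y_0}|-s(y_0)$, which gives the two
inequalities. For $x$ as in the statement, $S_x$ is a single vertex even if
$x=y_0$, so it is isolated. Finally, arrange $X$ in a chain with $N$ on top,
hang $H$ below $N$, and hang $G-X-H$ below $X$. The last remark holds since
$|N|\le|C|-s(N)$.
\end{proof}

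For a symmetric function $f$ on pairs of attachments, call $s$ an
\emph{$f$-packing} if
\[ s(x)\le f(x,x^*)\qquad\text{and}\qquad s(x)+s(y)-1\le f(x,y) \]
for all $x$, respectively all $x\ne y$, in the support of $s$. If every detour
has $w_m(T)+|T'|\ge f(x,y)$, then every $f$-packing is $m$-admissible. Values
of $s$ that we do not specify are zero.

The next three lemmas construct packings. In them, $G$ is $3$-connected and
some vertex of $C$ is not an attachment. Thus every nonempty subset of $H$ has
at least three neighbors, and at least four if $G$ is $4$-connected. For
$K\subseteq H$ and $v\in H$, let $d_K(x,v)$ be the maximum of $|Q\cap K|$ over
all paths $Q$ in $H$ from a neighbor of $x$ to $v$. Let $\ell_K(x,y)$ be the
maximum of $d_K(x,v)$ over the neighbors $v\in H$ of $y$, and let
$\ell=\ell_H$.

An \emph{exit} of $U\subseteq H$ is an attachment $x$ adjacent to $U$ such that
$x^*$ is adjacent to $H-U$. If $H-U$ is adjacent to an attachment, we reach an
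exit from any attachment adjacent to $U$ by moving forward along $C$. The first
exit reached is either the initial attachment or has no neighbor in $H-U$. So
we can avoid a given attachment $x_0$ adjacent to $H-U$ by not starting at
$x_0$.

A \emph{branch} is a component $R$ of $H-z$ for some vertex $z$, its
\emph{root}. If $z$ has at least two neighbors in $R$, let $\widehat R=R+z$ and
call $z$ the \emph{top}. Otherwise let $\widehat R=R$, and let the top be the
neighbor of $z$ in $R$. The set $\widehat R$ is convex, and all of
$H-\widehat R$ projects to the top. A \emph{cell} is a $2$-connected block of
$H$ or a vertex in no such block. A \emph{top cell} of $R$ is a cell in
$\widehat R$ containing the top. Every branch has one.

\begin{lemma}\label{lem:step}
Let $R$ be a branch with root $z$ and top cell $D$, and let $K=\widehat R$.
Alternatively, let $R=K=H$ and let $D$ be any cell. Let $u\in R$. There are an
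attachment $x$, an integer $a\ge1$, and a set $R_1\subseteq K-D$, empty or a
branch, such that:
\begin{enumerate}[label=(\roman*)]
\item $\td(R)\le a+\td(R_1)$ and $\ell_K(x,x^*)\ge a$, and $d_R(x,z)\ge a$ if
$R$ is a branch;
\item if $R_1$ is a branch with root $z_1$, then $x$ is not adjacent to $R_1$,
and $\ell_K(x,y)\ge a+d_{R_1}(y,z_1)$ for all attachments $y$ adjacent to $R_1$;
\item if $R_1=\emptyset$, then $d_K(x,v)\ge a$ for each $v\in R$, except
possibly when $v\ne u$ and $v$ is the only neighbor of $x$ in $R$.
\end{enumerate}
If $G$ is $4$-connected and $x_0$ is an attachment adjacent to $H-R$, we may
require $x\ne x_0$.
\end{lemma}
\begin{proof}
Let $R'$ be a component of $K-D$ of largest treedepth, or $\emptyset$ if $K=D$.
If $D$ is a vertex, then $K-R'$ has at most two neighbors in $H$, and we let
$x$ be an attachment adjacent to $K-R'$. If $D$ is $2$-connected, mark the top
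(if $R$ is a branch) and the root of $R'$ (or $u$, if $R'=\emptyset$). The set
of vertices projecting to unmarked vertices of $D$ is nonempty and has at most
two neighbors in $H$. So, for some unmarked $v_0\in D$, the set $U\subseteq R$
of vertices projecting to $v_0$ is adjacent to an attachment. Let $x$ be an
exit of $U$. In both cases $4$-connectivity lets us avoid $x_0$.

Let $U_x$ be the set of neighbors of $x$ in $K$. If
$D\subseteq\langle U_x\rangle$, put $K_1=\langle U_x\rangle$, and let $R_1$ be
a component of $K-K_1$ of largest treedepth, or $\emptyset$ if there is none.
Otherwise put $K_1=D$ and $R_1=R'$. In the latter case $x$ is not adjacent to
$R'$, and if $D$ is $2$-connected, then $U_x\subseteq U$ and we call $v_0$
exceptional.

By Lemma~\ref{lem:hull}, every non-exceptional $v\in K_1$ is reached from $U_x$
by a path in $K$ with at least $\td(K_1-v)+1$ vertices in $K_1$. The top and
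the root of $R_1$ are not exceptional, nor is $u$ if $R_1=\emptyset$. Also,
some neighbor of $x^*$ projects to a non-exceptional vertex of $K_1$. Together
with~\ref{T1}, this gives (i)--(iii) for $a=\td(K_1\cap R)$.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $R$ be a branch with root $z$. Among the $\ell_{\widehat R}$-packings $s$
satisfying $s(y)\le d_R(y,z)$ for all $y\in N$,
\begin{enumerate}[label=(\alph*)]
\item one has total at least $\td(R)+1$;
\item one has $s(x_0)=0$ and total at least $\td(R)+\delta-h-1$, provided that
$G$ is $4$-connected, $x_0\in N$ is adjacent to $H-R$, $H$ has a cutvertex, and
all leaf blocks of $H$ have treedepth at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $d_R(y,z)=0$ unless $y$ is adjacent to $R$. We use induction on
$|R|$. For~(a), take any $u\in R$. For~(b), $R$ contains $B^\circ$ for some
leaf block $B$, so by~\ref{T2} we can take $u\in R$ with at most $h-1$
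neighbors in $H$. Apply Lemma~\ref{lem:step}. If $R_1\ne\emptyset$, take the
packing for $R_1$ and set $s(x)=a$. This works by (i) and~(ii).

If $R_1=\emptyset$, set $s(x)=a\ge\td(R)$. For~(b), give value $1$ to the
attachments adjacent to $u$ other than $x$ and $x_0$. There are at least
$\delta-h-1$ of them. For~(a), give value $1$ to one attachment $y\ne x$
adjacent to $R$. If (iii) has an exception $v$, choose $y$ adjacent to $R-v$,
which is possible as this nonempty set has at most two neighbors in $H$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $G$ be $4$-connected, let $B$ be a block of $H$, and let $z\in B$ be such
that $U=B-z$ is a branch. Let $x_0\in N$ be adjacent to $H-U$. If $|U|=1$ and
$x_0$ is adjacent to $U$, assume that another attachment $x_1$ is adjacent to
both $U$ and $H-U$. Then there is an $\ell_B$-packing $s$ of total at least
$\delta-1$, supported on neighbors of $U$ other than $x_0$, with
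$s(y)\le d_B(y,z)$ for all $y$.
\end{lemma}
\begin{proof}
By~\ref{T2}, some $u\in U$ is adjacent to at least $\delta-\td(B)+1$
attachments. Give them value $1$, except for $x_0$. If $|U|=1$ and $x_0$ is
adjacent to $u$, raise the value of $x_1$ to $2$. If $|U|\ge2$, then some
$v\in U-u$ is adjacent to an attachment other than $x_0$. Take an exit
$x\ne x_0$ of $\{v\}$ and set $s(x)=\td(B)$. Lemma~\ref{lem:hull} gives the
required inequalities.
\end{proof}

From now on, $G$ is $3$-connected and not Hamiltonian. Choose $C$ to maximize
$\Phi(C)$ and, subject to that, $|C|$. Let $H$ be a component of $G-C$ of
largest treedepth, and put
\[ t=\td(H),\qquad j=c-|C|,\qquad \mu=\Phi(C)-c=t-j. \]
Comparison with a longest cycle shows that $\mu\ge1$, and that $\mu=1$ forces
$j=0$ and $t=1$. Let $\lambda(x,y)$ be the largest of the numbers
\[ \ell(x,y)-j\qquad\text{and}\qquad
\ell_K(x,y)-\max\{0,\,t-1-\td(H-K)\}\quad(K\subseteq H). \]
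Call $K$ \emph{light} if $\td(H-K)\ge t-1$. Then $\lambda\ge\ell_K$. Single
vertices are light, so $\lambda\ge1$. A branch of treedepth at most $t-2$,
together with its root, is also light.

\begin{lemma}\label{lem:threshold}
Every detour has $w_t(T)+|T'|\ge\lambda(x,y)$. Hence no gap is empty, and
\eqref{eq:goal} holds if some $\lambda$-packing has total at least
$\mu+\delta-1$.
\end{lemma}
\begin{proof}
If $\tau(T)\ge t$, then \eqref{eq:detour} and $\Phi(C')\le|C|+t$ give
$w_t(T)+|T'|\ge\ell(x,y)$. Otherwise $w_t(T)+|T'|=q$, and $|C'|\le c$ gives
$q\ge\ell(x,y)-j$. Suppose that $q<|Q\cap K|-\max\{0,t-1-\td(H-K)\}$ for some
$Q$ and $K$. As $|Q|+\td(H-Q)\ge|Q\cap K|+\td(H-K)$, we obtain
$\Phi(C')\ge\Phi(C)$ and $|C'|>|C|$, a contradiction. The last assertion is
Lemma~\ref{lem:forest} with $m=t$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $s$ be a $\lambda$-packing supported on neighbors of $U\subseteq H$, with
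$s(y)\le\lambda(y,y')$ whenever $y'\ne y$ is not adjacent to $U$. Let $x\in N$
and the integer $a$ satisfy $s(x)=0$, $\ell(x,x^*)\ge a$, and
$\ell(x,y)\ge a+\max\{1,s(y)\}$ for all attachments $y\ne x$ adjacent to $U$.
Then some $\lambda$-packing has total at least $s(N)+a+1-j$.
\end{lemma}
\begin{proof}
If $x^*$ is adjacent to $U$, set $s(x)=\max\{0,a+1-j\}$. Otherwise set
$s(x)=\max\{0,a-j\}$ and $s(x^*)=1$. The conditions involving $s(x)$ follow
from $\lambda\ge\ell-j$.
\end{proof}

\begin{lemma}\label{lem:three}
We have $\td(G)\le c-2$.
\end{lemma}
\begin{proof}
There is a cell $D$ such that $\widehat{R'}$ is light for every component $R'$
of $H-D$. Indeed, any cell works unless $\widehat R$ is not light for some
branch $R$. Take a minimal such $R$, so that $\td(R)\ge t-1$, and let $D$ be a
top cell of $R$. For each component $R'$ of $H-D$, either $R'\subsetneq R$ or
$\widehat{R'}$ is disjoint from $R$, so $D$ works.

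Apply Lemma~\ref{lem:step} to $H$ and $D$. If $R_1=\emptyset$, then $a\ge t$,
and two attachments $y\ne x$ have $\ell(x,y)\ge t$. (If (iii) has an exception
$v$, take two neighbors of $H-v$.) Give them value $1$, and give $x$ value
$\mu$. If $R_1\ne\emptyset$, then $\widehat{R_1}$ is light by the choice of
$D$. Apply Lemma~\ref{lem:branch}(a) to $R_1$, and then Lemma~\ref{lem:insert}
with $U=R_1$, to get total at least $\td(R_1)+a+2-j$. Either way we have a
$\lambda$-packing of total at least $\mu+2$. It is $t$-admissible by
Lemma~\ref{lem:threshold}, and Lemma~\ref{lem:forest} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cutvertex}
If $G$ is $4$-connected and $H$ has a cutvertex, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
For each leaf block $B$, let $x_B$ be an attachment adjacent to both $B^\circ$
and $H-B^\circ$ if there is one, and an exit of $B^\circ$ otherwise. By
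Lemma~\ref{lem:hull}, both $\ell_B(x_B,x_B^*)$ and $d_B(x_B,z_B)$ are at least
$\td(B)$. We first note that the following suffices.
\begin{itemize}
\item[$(*)$] There are a light leaf block $B$, an attachment $x\ne x_B$ with
$\ell(x,x^*)\ge t-1$, and a path in $H-B^\circ$ on at least $t$ vertices from a
neighbor of $x$ to $z_B$.
\end{itemize}
Indeed, by the choice of $x_B$, Lemma~\ref{lem:leaf} applies with $x_0=x$. Then
Lemma~\ref{lem:insert}, with $U=B^\circ$ and $a=t-1$, gives a $\lambda$-packing
of total at least $\delta-1+t-j$, as Lemma~\ref{lem:threshold} requires.

Let $A$ be a leaf block maximizing $\td(A^\circ)$, and suppose that
$\td(A^\circ)\ge t-2$. If $\td(A^\circ)\ge t-1$, let $B$ be any other leaf
block. If $\td(A^\circ)=t-2$, choose a leaf block $B$ with $B^\circ$ inside a
component of $H-z_A$ of treedepth at least $t-1$. That component is not
$B^\circ$, so $z_B\ne z_A$. In both cases $B$ is light. Take an exit $x\ne x_B$
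of $A^\circ$. Some path in $A$ from a neighbor of $x$ to $z_A$ has at least
$\td(A^\circ)+1$ vertices, and $(*)$ follows.

We may thus assume that $\td(B^\circ)\le t-3$ for all leaf blocks $B$, so they
are all light. Choose $B$ maximizing $h=\td(B)$. Let $R$ be a minimal branch
that is disjoint from $B$ and has $\td(R)\ge t-1$; some component of $H-z_B$
has these two properties. Apply Lemma~\ref{lem:step} to $R$ with $x_0=x_B$. If
$R_1=\emptyset$, then $a\ge t-1$, and (i) gives $(*)$.

Otherwise $\td(R_1)\le t-2$ by minimality, so $R_1+z_1\subseteq R$ is light.
Since $\td(B^\circ)\le t-3$, the set $K=B\cup(R_1+z_1)$ has $\td(H-K)\ge t-2$.
Take $s$ from Lemma~\ref{lem:branch}(b), applied to $R_1$ with $x_0=x_B$, and
set $s(x_B)=h$. This is a $\lambda$-packing, because every other $y$ in its
support satisfies
\[ \lambda(x_B,y)\ge\ell_K(x_B,y)-1\ge h+s(y). \]
Now apply Lemma~\ref{lem:insert} with $U=R_1\cup B^\circ$. Its condition on $s$
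holds as $R_1$ and $B$ are light. Its conditions on $x$ follow from (i) and
(ii), where (i) gives $\ell(x,y)\ge a+d_B(y,z_B)$ for $y$ adjacent to
$B^\circ$. The resulting total is at least
\[ (\td(R_1)+\delta-h-1)+h+(a+1-j)\ge\mu+\delta-1.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:block}
If $G$ is $4$-connected and $H$ has no cutvertex, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
If $|H|=1$, then $\mu=1$, and Lemma~\ref{lem:threshold} applies to $s\equiv1$.
So let $|H|\ge2$. Then $\mu\ge2$, and any two vertices of $H$ are joined in $H$
by a path on at least $t$ vertices.

Let $V_0$ be the set of vertices $v\in H$ that are the only neighbor in $H$ of
some attachment. For each $v\in V_0$, choose such an attachment $x_v$ that is
an exit of $\{v\}$. If $V_0=V(H)$, fix distinct $u,v\in H$. Give value $\mu$ to
$x_v$, and value $1$ to all attachments adjacent to $u$ and to all $x_{v'}$
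with $v'\notin\{u,v\}$. This is a $\lambda$-packing of total at least
$\mu+\delta-1$. Hence we may assume $V_0\ne V(H)$.

Let $J$ consist of all the $x_v$ and all attachments with at least two
neighbors in $H$, and let $k=|J|$. The set $H-V_0$ has at most $k$ neighbors,
so $k\ge4$. Put $\varepsilon=1$ if $V_0=\emptyset$, and $\varepsilon=0$
otherwise. Applying~\ref{T2} to $H$ in the first case, and to $(H-V_0)+v$ with
a vertex $v\in V_0$ to be avoided in the second, we get
\begin{equation}\label{eq:degree}
\delta\le k+t+\varepsilon-2.
\end{equation}
Call a detour $(x,y,T,T')$ \emph{long} if $x\in J$ and $y\in J+x^*$. It has
$\ell(x,y)\ge t$, so $q\ge\max\{\mu,\tau(T)\}$ by~\eqref{eq:detour}.

\smallskip
\emph{Case 1: every long detour has $q\ge\mu+\varepsilon$.}
Let $m=\max\{\mu+\varepsilon,\tau(\emptyset)\}$. Every long detour has
$w_m(T)+|T'|\ge m$. Give one member of $J$ value $\lfloor m/2\rfloor+1$, and
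the others value $\lceil m/2\rceil$. This function $s$ is $m$-admissible, and
$s(N)\ge k+2m-3$ since $k\ge4$. By~\eqref{eq:degree},
\[ |C|-s(N)+m\le(c-t+\mu)-k-m+3\le c-\delta+1. \]
In view of Lemma~\ref{lem:forest}, it remains to prove $|N|+t\le c-\delta+1$,
that is, $|C|\ge|N|+\delta+\mu-1$.

Let $v$ be the first vertex in the gap of some $x\in J$, and let $M$ be the
component of $(G-C-H)+v$ containing $v$. As $\td(M)\le m+1$, some $u\in M$ has
at least $\delta-m$ neighbors in $C-v$. A neighbor of $u$ in the gap of
$y\ne x$ gives a detour with $T=\emptyset$. So it is not the first vertex of
that gap, by Lemma~\ref{lem:threshold}, and it is not among the first $m$ if
$y\in J$. All gaps are nonempty, and those of members of $J$ have at least $m$
vertices. Therefore
\[ |C|\ge\delta-m+|N|+(k-1)(m-1)\ge|N|+\delta+2m-3, \]
which suffices as $m\ge\mu\ge2$.

\smallskip
\emph{Case 2: $V_0=\emptyset$ and some detour $(x,y,T,T')$ has $q=\mu$.}
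By symmetry, assume $T\ne\emptyset$. Form $C'$ using a path $Q$ with $|Q|\ge t$.
By~\eqref{eq:detour}, $|C'|=c$ and $|Q|=t$. Orient $C'$ so that $Q$ follows
$x$, and let $H'$ be the component of $G-C'$ containing $T$. Then $x$ is an
attachment of $H'$. Since $N\subseteq C'$, the sets $H$ and $H'$ are disjoint
and non-adjacent.

Let $\ell'$ be the function $\ell$ for $C'$ and $H'$. We claim that there is an
$\ell'$-packing $s$ of total at least $\delta$ with $s(x)=1$. If $H'$ has at
least $\delta$ attachments, take $s\equiv1$. Otherwise $|H'|\ge2$. Choose a
block $B$ of $H'$ and $z\in B$ such that $U=B-z$ is a branch and $x$ is
adjacent to $H'-U$. If $|U|=1$, then all attachments of $H'$ are adjacent to
$U$, and at least three are adjacent to $H'-U$. So Lemma~\ref{lem:leaf} applies
with $x_0=x$, and setting $s(x)=1$ proves the claim.

Contract $H$ to a vertex $\eta$, turning $G$ and $C'$ into $G_1$ and $C_1$, with
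$|C_1|=c-t+1$. As $V_0=\emptyset$, every cycle $C_2$ of $G_1$ through $\eta$
expands inside $H$ to a cycle of $G$ with at least $t-1$ more vertices. Cycles
of $G$ have length at most $c$ and satisfy $\Phi\le c+t$. Hence
\[ |C_2|\le|C_1|\qquad\text{and}\qquad|C_2|+\td(G_1-C_2)\le|C_1|+t. \]
In particular $\td(G_1-C_1)\le t$. By~\eqref{eq:detour}, each detour
$(y_1,y_2,T_1,T_2)$ for $C_1$ and $H'$ with $\eta\notin T_1\cup T_2$ has
$w_t(T_1)+|T_2|\ge\ell'(y_1,y_2)$. The vertex $\eta$ is the first in the gap of
$x$ and has no neighbor outside $C_1$. So every prefix containing $\eta$ has
$w_t\ge1=s(x)$, and cannot take part in a violation of admissibility. Thus $s$
is $t$-admissible in $G_1$.

Take $X$ from Lemma~\ref{lem:forest}. Then $\eta$ is isolated in $G_1-X$, so
$H$ is a component of $G-X$. As $\td(H)=t$ and $\td(H')\le t$, we conclude that
\[ \td(G)\le|X|+\td(G-X)\le|C_1|-\delta+t=c-\delta+1.\qedhere \]
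\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is not Hamiltonian, and we must prove~\eqref{eq:goal}.
Let $\kappa\le\delta$ be the connectivity of $G$. Lemma~\ref{lem:cuts} covers
$\kappa=2$ and $\kappa=3<\delta$. Lemma~\ref{lem:three} covers
$\kappa=\delta=3$. Lemmas~\ref{lem:cutvertex} and~\ref{lem:block} cover
$\kappa\ge4$.
\end{proof}

\begin{thebibliography}{10}
\bibitem{B} E.~Birmelé. Tree-width and circumference of graphs.
\emph{J. Graph Theory}, 43(1):24--25, 2003.
\bibitem{BJMMSS} M.~Briański, G.~Joret, K.~Majewski, P.~Micek, M.~T. Seweryn,
and R.~Sharma. Treedepth vs circumference. \emph{Combinatorica}, 43:659--664,
2023. arXiv:2211.11410.
\bibitem{CT} N.~Chen and Y.~Tang. The circumference of a graph with given
minimum degree and clique number. arXiv:2510.26233, 2025.
\bibitem{CE} V.~Chvátal and P.~Erdős. A note on Hamiltonian circuits.
\emph{Discrete Math.}, 2:111--113, 1972.
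\bibitem{D} G.~A. Dirac. Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.
\bibitem{F} G.~Fan. Long cycles and the codiameter of a graph, I.
\emph{J. Combin. Theory Ser. B}, 49:151--180, 1990.
\bibitem{K} M.~Kouider. Cycles in graphs with prescribed stability number and
connectivity. \emph{J. Combin. Theory Ser. B}, 60(2):315--318, 1994.
\bibitem{SV} L.~Segal and J.~Verstraete. Logarithmic circumference in tough
graphs. arXiv:2609.16083, 2026.
\bibitem{S} S.~Shan. Long cycles in 2-connected tough graphs.
arXiv:2609.12135, 2026.
\bibitem{Y} L.-T. Yuan. Circumference, minimum degree and clique number.
\emph{Electron. J. Combin.}, 31(4):P4.65, 2024.
\end{thebibliography}

\end{document}
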